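\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Uniqueness in the finite-energy class]{Low-energy solutions of the compressible 3D magnetohydrodynamics equations: critical data and uniqueness in the finite-energy class}
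\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global solutions of the three dimensional compressible MHD equations when the initial density is merely bounded, possibly with vacuum, and $L^2$-close to a positive constant, and the initial velocity and magnetic field are small in the critical space $H^{1/2}$. We assume that $\Delta^{-1}\divv(\rho_0u_0)$ is bounded. This is automatic in $H^s$ for $s>\frac12$, and we show that it cannot be dropped at $s=\frac12$. For a class of pressures containing $a\rho^\gamma$ for every $\gamma\ge1$, the solution is unique among all renormalised finite-energy weak solutions. No regularity of the density is required, and the density of the competing solution need not be bounded.
\end{abstract}

\maketitle

\section{Introduction}

A conducting gas carries its magnetic field along, and the field acts back on the gas through the Lorentz force. For a viscous, resistive, barotropic gas in $\R^3$, this interaction is modelled by the magnetohydrodynamics (MHD) system
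\begin{align}
\rho_t+\divv(\rho u)&=0,\label{mass}\\
(\rho u)_t+\divv(\rho u\otimes u)+\nabla P(\rho)&=Lu+\curl B\times B,\label{mom}\\
B_t-\curl(u\times B)&=\nu\Delta B,\qquad\divv B=0,\label{ind}
\end{align}
with initial data $(\rho_0,u_0,B_0)$. Here $\rho$ is the density, $u$ the velocity, $B$ the magnetic field, $P$ the pressure, and $L=\mu\Delta+\lambda\nabla\divv$. The density at infinity is a constant $\tilde\rho>0$. Taking $B=0$ gives the compressible Navier-Stokes equations, to which all our results apply.

Three classes of global solutions are relevant here.

\noindent(a) \emph{Smooth solutions} near a constant state were constructed by Kawashima \cite{Ka}.

\noindent(b) \emph{Finite-energy weak solutions} were constructed for $P=a\rho^\gamma$, $\gamma>\frac32$, by Hu and Wang \cite{HW}, following Lions \cite{Li} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. For $B=0$, recent preprints reach $\gamma>\frac43$ \cite{HPZ} and $\gamma>\frac98$ \cite{LZ}. The weak-strong uniqueness theorems of \cite{Ge,FJN} need a derivative of the density of the strong solution, so they exclude discontinuous densities.

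\noindent(c) \emph{Intermediate weak solutions}, introduced by Hoff \cite{H95,H02}, have small energy and a bounded density which may be discontinuous. For MHD they were obtained by Suen and Hoff \cite{SH}, and with vacuum and $H^1$ data by Liu, Yu and Zhang \cite{LYZ}. Suen \cite{Su} treated data which are small in $H^s$, $s>\frac12$, and bounded in $L^q$, $q>6$, when there is no vacuum and $\mu>4\lambda>0$. Extending Hoff \cite{H06}, he proved uniqueness within this class if $\rho_0$ is piecewise H\"older continuous and $P$ is linear.

For $B=0$, uniqueness with a nonlinear pressure is known for densities with striated regularity \cite{DFP,LZo}. For merely bounded densities, Danchin and Mucha \cite{DM} proved it when $P$ is linear. The closest result to ours is that of Pescatore and Violini \cite{PV}, who allow any $C^1$ pressure on the two dimensional torus. They take $u_0\in H^1$, and require both solutions to satisfy the energy equality and $\divv u\in L^1_tL^\infty_x$. Bounded densities with critical velocities have been treated for inhomogeneous incompressible flow \cite{Zh,HSWZ,LNS} and for pressureless flow \cite{WWX}.

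This paper adds the following.

\noindent1. Intermediate solutions in three dimensions are unique for every $C^1$ pressure, with vacuum allowed and with no regularity of the density.

\noindent2. For $P=a\rho^\gamma$ and every $\gamma\ge1$, the solutions we construct are unique in the whole of class (b). Thus class (c) can serve as the strong class in weak-strong uniqueness.

\noindent3. Existence and uniqueness hold at the endpoint $s=\frac12$, for all viscosities, provided that a potential of the initial momentum is bounded. Without this proviso the existence statement is false.

\medskip

We describe the analysis briefly. Put $\kappa=\mu+\lambda$, $\tilde P=P(\tilde\rho)$ and
\begin{gather*}
p=P(\rho)-\tilde P,\qquad v=\kappa^{-1}\nabla\Delta^{-1}p,\qquad w=u-v,\\
F=\kappa\divv w=\kappa\divv u-p,\qquad\phi=\Delta^{-1}\divv(\rho u).
\end{gather*}
Thus $F$ is the effective viscous flux. The field $w$ is Lipschitz for $t>0$, but $\nabla v$ is only exponentially integrable.

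\noindent1. The critical estimate near $t=0$ comes from comparing the solution with its mollified data at every scale. The density is bounded through the quantity $\kappa\log\rho+\phi$, as in \cite{Li,De}.

\noindent2. To compare two solutions, we split the difference of their pressures into a part due to compression and a part due to displacement, and absorb the second into the test velocity. This splitting is due to Pescatore and Violini \cite{PV}, and rests on transport estimates of Loeper \cite{Lo} and Crippa and De Lellis \cite{CD}. We measure displacement in a time-weighted $L^3$ norm, in the spirit of \cite{HSWZ}.

\noindent3. Two further devices handle a competitor with unbounded density. We discard a particle once its two compression histories differ by a fixed amount. We then replace the rough part of the test velocity by a Lipschitz truncation \cite{AF} in space and time, defined through a maximal function which sees only the past. Truncation at level $R$ costs a factor $e^{CR}$, with $C$ small on short time intervals, and leaves an error $e^{-cR}$. We conclude as in Yudovich's theorem \cite{Yu}.

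\medskip

We turn to the precise statements. We always assume
\begin{gather}
\mu,\ \nu,\ \mu+\lambda>0,\qquad P\in C^1([0,\infty)),\quad P(0)=0,\label{coef}\\
0\le\rho_0\in L^\infty,\quad\rho_0-\tilde\rho\in L^2,\quad u_0,B_0\in H^{1/2},\quad\divv B_0=0.\label{data}
\end{gather}
The condition $P(0)=0$ is only a normalisation. We write $V=(u,B)$, $\dot f=Df=f_t+u\cdot\nabla f$, $\sigma=\min\{1,t\}$, $\|\cdot\|_q=\|\cdot\|_{L^q}$, $\phi_0=\Delta^{-1}\divv(\rho_0u_0)\in L^6$, and
\begin{gather*}
H(\rho)=\rho\int_{\tilde\rho}^\rho\frac{P(s)-\tilde P}{s^2}ds,\qquad
\mathbb A\nabla V=(\mu\nabla u+\lambda\divv u\,I,\ \nu\nabla B),\\
a(V,V')=\int\mathbb A\nabla V:\nabla V'dx.
\end{gather*}
By \eqref{coef}, $a(V,V)\ge c\|\nabla V\|_2^2$.

\begin{definition}\label{weak}
A \emph{finite-energy weak solution} on $[0,T]$ is a triple $(\rho,u,B)$ with $\rho\ge0$ such that:
\begin{itemize}
\item $\min\{|\rho-\tilde\rho|,|\rho-\tilde\rho|^2\}$, $H(\rho)$, $\rho|u|^2$ and $|B|^2$ belong to $L^\infty(0,T;L^1)$, $P(\rho)$ is locally integrable, and $V\in L^2(0,T;H^1)$;
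\item the equations \eqref{mass}--\eqref{ind} and
\begin{equation}\label{ren}
\beta(\rho)_t+\divv(\beta(\rho)u)+(\rho\beta'(\rho)-\beta(\rho))\divv u=0
\end{equation}
hold, with their initial data, against test functions in $C_c^\infty(\R^3\times[0,T))$, for every $\beta\in C^1([0,\infty))$ which is affine near infinity;
\item the energy inequality holds, that is, for a.e.\ $t$,
\[
\fd(t):=-\int\big(\tfrac12\rho|u|^2+\tfrac12|B|^2+H(\rho)\big)dx\Big|_0^t-\int_0^ta(V,V)ds\ge0.
\]
\end{itemize}
\end{definition}

\begin{definition}\label{hoff}
A \emph{Hoff solution} is a finite-energy weak solution with bounded density and $\dot u\in L^2_{loc}((0,T];H^1)$, for which the following quantity is finite:
\begin{align*}
\mathcal A(T)={}&\sup_{0<t<T}\Big[t^{\frac12}\|\nabla V\|_2^2+t^{\frac32}\big(\|\sqrt\rho\,\dot u\|_2^2+\|\nabla^2B\|_2^2\big)\Big]\\
&+\int_0^T\Big[t^{-\frac12}\|\nabla V\|_2^2+t^{\frac12}\big(\|\sqrt\rho\,\dot u\|_2^2+\|\nabla^2B\|_2^2\big)+t^{\frac32}\|\nabla\dot u\|_2^2\Big]dt.
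\end{align*}
\end{definition}

The following standard facts will be used freely.
\begin{itemize}
\item In $\R^3$ we have $\|f\|_6\les\|\nabla f\|_2$, $[f]_{C^{1/2}}\les\|\nabla f\|_6$ and $\|f\|_\infty^2\les\|f\|_6\|\nabla f\|_6$. Since $\{\rho<\tilde\rho/2\}$ has bounded measure, also
\begin{equation}\label{vac}
\|f\|_2\les\|\sqrt\rho f\|_2+\|\nabla f\|_2.
\end{equation}
\item The operators $\mathsf R_{jk}=\partial_j\partial_k\Delta^{-1}$, $Q=\nabla\Delta^{-1}\divv$ and the maximal operator $\cM$ are bounded on $L^q$ for $1<q<\infty$. For $q\ge2$ the first two have norm $O(q)$, and $\cM$ has norm $O(1)$. For $f\in W^{1,1}_{loc}$ and $x,y$ outside a null set,
\begin{equation}\label{haj}
|f(x)-f(y)|\les|x-y|\big(\cM|\nabla f|(x)+\cM|\nabla f|(y)\big).
\end{equation}
\item If $\|g\|_q\les q$ for all $q\ge6$, then Chebyshev's inequality, with $q$ a small multiple of $R$, gives for large $R$
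\begin{equation}\label{tail}
\|g\one_{\{|g|>R\}}\|_j\les e^{-cR},\qquad1\le j\le6.
\end{equation}
\end{itemize}

Our main results are as follows.

\begin{theorem}\label{exist}
Assume that $P$ is smooth with $P'>0$ on $(0,\infty)$, and that $\rho^2P''(\rho)$ is bounded near $0$. For each $M>0$ there are $\eps_0,C>0$ with the following property. If $0<\eps\le\eps_0$ and
\begin{equation}\label{small}
\rho_0\le M,\qquad\|\phi_0\|_\infty\le M,\qquad\|\rho_0-\tilde\rho\|_2+\|V_0\|_{H^{1/2}}\le\eps,
\end{equation}
then \eqref{mass}--\eqref{ind} has a global solution which, for every $T$, is a Hoff solution on $[0,T]$ and satisfies
\begin{equation}\label{acc}
\int_0^Tt^2\|\dot u\|_\infty^2dt<\infty.
\end{equation}
Moreover $\sup_{t>0}\sigma^{1/2}\|\nabla V\|_2^2\le C\eps^{2/3}$, and
\begin{equation}\label{dens}
\tfrac12e^{-2\|\phi_0\|_\infty/\kappa}\min\{\inf\rho_0,\tilde\rho\}\le\rho\le2e^{2\|\phi_0\|_\infty/\kappa}\max\{\sup\rho_0,\tilde\rho\}.
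\end{equation}
\end{theorem}

The uniqueness theorem needs neither small data nor a monotone pressure.

\begin{theorem}\label{unique}
Let $(\bar\rho,\bar u,\bar B)$ be a Hoff solution and $(\rho,u,B)$ a finite-energy weak solution on $[0,T]$, with the same data. They coincide in each of the following cases:
\begin{enumerate}
\item[(i)] $\rho$ is bounded;
\item[(ii)] the Hoff solution satisfies \eqref{acc}, and
\begin{equation}\label{growth}
0\le P(s)\le C(s+|H(s)|)\quad\text{for all large }s.
\end{equation}
\end{enumerate}
In particular, if $P=a\rho^\gamma$ with $a>0$ and $\gamma\ge1$, then data satisfying \eqref{small} with $\eps\le\eps_0$ have exactly one finite-energy weak solution.
\end{theorem}

\begin{theorem}\label{sharp}
If a Hoff solution exists on some interval $[0,T]$, then $\rho_0e^{\phi_0/\kappa}\in L^\infty$. If its density is also bounded away from zero, then $\phi_0\in L^\infty$. There are data with $\rho_0=\tilde\rho$, $B_0=0$ and $\|u_0\|_{H^{1/2}}$ arbitrarily small which have no Hoff solution on any time interval.
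\end{theorem}

\begin{remark}
The kernel of $\Delta^{-1}\divv$ lies in $L^{3/2,\infty}$, so $\|\phi_0\|_\infty\les\|\rho_0\|_\infty\|u_0\|_{L^{3,1}}$. Hence $\phi_0$ is controlled by the norm of $u_0$ in $\dot B^{1/2}_{2,1}$, or in $H^s$ for any $s>\frac12$. In the setting of \cite{Su}, existence and uniqueness therefore hold without the $L^q$ bound, the condition $\mu>4\lambda$, the lower bound on $\rho_0$, its piecewise H\"older continuity, or the linearity of $P$.
\end{remark}

\begin{remark}
The compactness argument of Section~\ref{sec3} and Theorem~\ref{unique} show that, within \eqref{small}, convergence of the data in $L^2$ implies convergence of the solutions in $L^2_{loc}(\R^3\times[0,\infty))$. We do not claim the Lipschitz dependence obtained in \cite{H06,Su} under stronger hypotheses. We also leave open the uniqueness of finite-energy weak solutions for the data in the last sentence of Theorem~\ref{sharp}.
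\end{remark}

Section~\ref{sec2} contains the a priori estimates, and Section~\ref{sec3} the proof of Theorem~\ref{exist}. Theorems~\ref{unique} and \ref{sharp} are proved in Sections~\ref{sec4} and \ref{sec5}.

\section{A priori estimates}\label{sec2}

By a \emph{smooth solution} we mean one with $\inf\rho>0$ and $(\rho-\tilde\rho,V)\in C^\infty([0,T];H^n)$ for all $n$. The aim of this section is the following result.

\begin{theorem}\label{apriori}
Let $P$ be as in Theorem~\ref{exist}, and let $M>0$. If $\eps$ is small enough, independently of $T$, then every smooth solution on $[0,T]$ whose data satisfy \eqref{small} obeys $\sigma^{1/2}\|\nabla V\|_2^2\le C\eps^{2/3}$, the bounds \eqref{dens} with $\frac47,\frac74$ in place of $\frac12,2$, and
\begin{equation}\label{high}
\mathcal A(T)+\sup_{0<t<T}t^{\frac52}\|\nabla^2(w,B)\|_6^2+\int_0^Tt^2\|\dot u\|_\infty^2dt\le C(T).
\end{equation}
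The constants depend on the data only through $M$, and $C(T)$ is nondecreasing.
\end{theorem}

The first two subsections apply to weak solutions, and will be used again in Section~\ref{sec4}.

\subsection{Estimates on $u$ and $B$ near $t=0$}\label{layer}

Let $(\rho,u,B)$ be a finite-energy weak solution. Suppose that there is $K\ge\max\{\tilde\rho,\sup\rho_0\}$ such that either $\rho\le K$, or \eqref{growth} holds for $s\ge K$. Take a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[0,3K]$ and to $0$ on $[4K,\infty)$. Put
\begin{gather*}
P_1=\chi P,\qquad P_2=P-P_1,\qquad p_1=P_1(\rho)-\tilde P,\\
H_2(\rho)=\rho\int_0^\rho\frac{P_2(s)}{s^2}ds,\qquad\rho_\flat=\rho\one_{\{\rho\le3K\}},\qquad\rho_\sharp=\rho-\rho_\flat.
\end{gather*}
Then $p_1\in L^\infty_t(L^2\cap L^\infty)$, $H_2(\rho)\ge0$, and
\begin{equation}\label{P2}
0\le P_2(\rho)\les H_2(\rho)+\rho_\sharp.
\end{equation}
If $\rho\le K$, all three terms in \eqref{P2} vanish. For a test pair $\hat V=(U,\hat B)$ we write $(W,b)=V-\hat V$, and define the relative energy, including the defect $\fd$, by
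\[
\cE(t)=\int\big(\tfrac12\rho|W|^2+\tfrac12|b|^2+H_2(\rho)\big)dx+\fd(t).
\]

\begin{lemma}\label{rel}
There is a null set $\mathcal N\subset(0,T]$, independent of $\hat V$, with the following property. Suppose that on $[t_1,T]$
\[
\hat V\in L^\infty_{t,x}\cap L^2_tH^1,\quad\hat V_t\in L^1_tL^2,\quad\nabla U\in L^1_tL^\infty,\quad\nabla\hat B\in L^2_tL^3,
\]
and, unless $\rho\le K$, that $U_t\in L^1_tL^\infty$. Then $\cE$ agrees on $[t_1,T]\setminus\mathcal N$ with an absolutely continuous function, and
\begin{align}\label{relid}
\cE'+a(V,V-\hat V)=\int\big[&-\rho DU\cdot W-\hat B_t\cdot b+p_1\divv W-P_2(\rho)\divv U\\
&+(\curl\hat B\times B)\cdot W+(U\times B)\cdot\curl b\big]dx.\notag
\end{align}
\end{lemma}

\begin{proof}
The function $H_1=H-H_2$ is affine near infinity. It satisfies $\rho H_1'-H_1=p_1$ and $|H_1|\les\min\{|\rho-\tilde\rho|,|\rho-\tilde\rho|^2\}$. It may be used in \eqref{ren}, by first cutting $P_1$ off near $0$ and then passing to the uniform limit. Integration in space gives
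\[
\int H_1(\rho)dx\Big|_0^t=-\int_0^t\!\!\int p_1\divv u\,dxds.
\]
Subtract this from the identity defining $\fd$. Then subtract \eqref{mom} tested with $U$ and \eqref{ind} tested with $\hat B$, and add \eqref{mass} tested with $\frac12|U|^2$. Since $(U\times B)\cdot\curl\hat B+(\curl\hat B\times B)\cdot U=0$, the result is \eqref{relid} in integrated form. The set $\mathcal N$ consists of the times at which the displayed identity or the energy bounds fail, or at which $\rho,\rho u,B$ differ from their weakly continuous representatives.

To justify these test functions, mollify and cut off $\hat V$ in $x$. We have $\rho_\sharp(1+|u|^2),P_2(\rho)\in L^\infty_tL^1$. The terms containing these factors converge by dominated convergence, using the $L^\infty_x$ bounds on $U$, $\nabla U$ and $U_t$. The other terms converge by H\"older's inequality and dominated convergence.
\end{proof}

\begin{lemma}\label{init}
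Let $0<h\le1$, let $\hat V=V_0^h:=e^{h\Delta}V_0$, and put $\Pi=\|V_0\|_{H^{1/2}}+\sup_t\|p_1\|_2$. Then
\begin{gather}
\cE(t)+\int_0^t\|\nabla V\|_2^2ds\les h^{\frac12}\Pi^2\quad\text{for a.e. }t\le\min\{h,T\},\label{init1}\\
\int_0^{\min\{1,T\}}t^{-\frac12}\|\nabla V\|_2^2dt\les\Pi^2.\label{init2}
\end{gather}
The constants depend only on the system, on $K$ and on an upper bound for $\|V_0\|_{H^{1/2}}$.
\end{lemma}

\begin{proof}
Let $y(t)$ be the left side of \eqref{init1}. Use \eqref{ren} with $\beta=\rho\chi_1(\rho)^2$, where $\chi_1$ is smooth, zero on $[0,2K]$ and one on $[3K,\infty)$. Since $|\rho\beta'-\beta|\les\sqrt\beta$ and $\beta(\rho_0)=0$, we get
\[
\|\rho_\sharp\|_1\le\int\beta(\rho)dx\les\Big(\int_0^t\|\nabla u\|_2ds\Big)^2\le hy.
\]
As $H^{1/2}\subset L^3$, we have $\|\hat V\|_3\les1$, $\|\hat V\|_\infty+\|\nabla\hat V\|_3\les h^{-1/2}$ and $\|\nabla\hat V\|_\infty\les h^{-1}$. Hence $\|\sqrt\rho\,U\cdot\nabla U\|_2\les h^{-1/2}\|\nabla U\|_2+h^{-1}y^{1/2}$. Writing $DU=W\cdot\nabla U+U\cdot\nabla U$ and using \eqref{P2}, we obtain
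\[
\int\big(\rho|DU||W|+P_2(\rho)|\divv U|\big)dx\les h^{-1}y+\|\nabla\hat V\|_2^2.
\]
Substituting $B=\hat B+b$, we bound the other terms on the right of \eqref{relid} by
\[
C\big(\Pi+\|\nabla\hat V\|_2+h^{-\frac12}y^{\frac12}\big)\big(\|\nabla V\|_2+\|\nabla\hat V\|_2\big).
\]
Young's inequality and Gronwall's lemma on $[0,h]$ now give
\[
y\les\omega(h):=\|V_0-V_0^h\|_2^2+h\|\nabla V_0^h\|_2^2+h\Pi^2.
\]
The first two terms of $\omega$ correspond to a Fourier weight at most $C\min\{1,h|\xi|^2\}$. Thus $\omega(h)\les h^{1/2}\Pi^2$ and $\int_0^1h^{-3/2}\omega(h)dh\les\Pi^2$. The first bound is \eqref{init1}. For \eqref{init2}, integrate $\int_0^{\min\{h,T\}}\|\nabla V\|_2^2dt\les\omega(h)$ against $h^{-3/2}dh$ on $(0,1)$, and add the case $h=1$.
\end{proof}

\subsection{Estimates involving the effective viscous flux}

\begin{lemma}\label{flux}
A Hoff solution satisfies, for a.e.\ $t$,
\begin{gather}
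\|\nabla^2w\|_q\les\|\rho\dot u\|_q+\big\||B||\nabla B|\big\|_q,\qquad q=2,6,\label{ell}\\
\phi_t=F-\mathsf R_{jk}\big(\rho u^ju^k-B^jB^k+\tfrac12|B|^2\delta_{jk}\big),\label{phit}\\
D\phi=F+\cR,\qquad\|\cR\|_\infty\les\|\nabla V\|_2\|\nabla V\|_6,\label{Dphi}\\
\kappa v_t=-Q(pu)+\nabla\Delta^{-1}\big((p-\rho P'(\rho))\divv u\big),\label{vt}\\
\|\dot v\|_\infty\les\|\nabla u\|_2+\|\nabla u\|_6.\label{vdot}
\end{gather}
\end{lemma}

\begin{proof}
Equation \eqref{mom} reads $Lw=\rho\dot u-\curl B\times B$, which gives \eqref{ell}. Applying $\Delta^{-1}\divv$ to \eqref{mom} gives \eqref{phit}, and \eqref{vt} follows from \eqref{ren}. The commutator $[u^j,\mathsf R_{jk}]$ has a kernel bounded by $C|u(x)-u(y)||x-y|^{-3}$. Splitting at $|x-y|=r$, we find
\begin{equation}\label{comm}
\|[u^j,\mathsf R_{jk}]g\|_\infty\les r^{\frac12}\|\nabla u\|_6\|g\|_\infty+r^{-\frac12}\|u\|_\infty\|g\|_6.
\end{equation}
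Now $\cR=[u^j,\mathsf R_{jk}](\rho u^k)+\mathsf R_{jk}(B^jB^k)-\frac12|B|^2$. For the first term take $r=\|\nabla u\|_2/\|\nabla u\|_6$. The magnetic terms are at most $C\|B\|_\infty\|B\|_6^{1/2}\|\nabla B\|_6^{1/2}$. This proves \eqref{Dphi}. Finally, $\kappa\dot v^k$ equals $[u^j,\mathsf R_{jk}]p$ plus the $k$-th component of the last term in \eqref{vt}. So \eqref{vdot} follows from \eqref{comm} with $r=1$ and from $\|\nabla\Delta^{-1}g\|_\infty^2\les\|g\|_2\|g\|_6$.
\end{proof}

\subsection{Higher order estimates on $u$ and $B$}

Consider a smooth solution as in Theorem~\ref{apriori}. Put $K=2e^{2M/\kappa}\max\{M,\tilde\rho\}$ and $A=\|\nabla V\|_2$. For the moment we assume that
\begin{equation}\label{boot}
\rho\le K,\qquad\sigma^{\frac14}A\le1\qquad\text{on }[0,T].
\end{equation}
On $[0,K]$, $H(\rho)$ is comparable to $|\rho-\tilde\rho|^2$. The energy identity and \eqref{init2} give
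\begin{equation}\label{energy}
\|p\|_2^2+\|\sqrt\rho\,u\|_2^2+\|B\|_2^2+\int_0^T\sigma^{-\frac12}A^2dt\les\eps^2,\qquad\|p\|_6\les\eps^{\frac13}.
\end{equation}
Furthermore,
\begin{equation}\label{B3}
\|B\|_3\les\eps^{\frac12}.
\end{equation}
For $t\ge1$ this follows by interpolation. For $t\le1$, take $h=t$ in \eqref{init1}. Then $\|B_0^t\|_3\les\eps$, $\|B-B_0^t\|_2\les\eps t^{1/4}$ and $\|B-B_0^t\|_6\les t^{-1/4}$, and we interpolate again.

Let $m=\operatorname{diag}(\rho I,I)$. The pair $V$ solves $m\dot V=\divv(\mathbb A\nabla V+G_0)+g_0$, where
\[
G_0=\big(B\otimes B-(\tfrac12|B|^2+p)I,\ 0\big),\qquad g_0=(0,\ B\cdot\nabla u-B\divv u).
\]
Following Hoff \cite{H95}, we multiply equations of the form $m\dot Z=\divv(\mathbb A\nabla Z+G)+g$ by $\dot Z$. Since $|\nabla DZ-D\nabla Z|\les|\nabla u||\nabla Z|$ and $\int Df=\frac d{dt}\int f-\int f\divv u$, this yields
\begin{align}\label{H1}
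\frac d{dt}\Big[\tfrac12a(Z,Z)&+\int G:\nabla Z\Big]+\|\sqrt m\,\dot Z\|_2^2\\
&\le\int g\cdot\dot Z+C\int|\nabla Z|\big(|DG|+|\nabla u||G|+|\nabla u||\nabla Z|\big).\notag
\end{align}
Set $N=\|\sqrt m\,\dot V\|_2+\eps^{1/3}$ and $\Gamma=|\nabla V|+|B|^2$.

\begin{lemma}\label{first}
Assume \eqref{boot} with $\eps$ small. Then, for every interval $J\subset[0,T]$ of length at most one,
\[
\sup_{[0,T]}\sigma^{\frac12}A^2+\int_J\big(\sigma^{\frac12}N^2+AN\big)dt\les\eps^{\frac23}.
\]
\end{lemma}

\begin{proof}
By \eqref{ell} and \eqref{ind}, $\|\nabla^2(w,B)\|_2\les N+\|B\|_3\|\nabla V\|_6$. Also $\|\nabla V\|_6\les\|\nabla^2(w,B)\|_2+\|p\|_6$. Using \eqref{B3} to absorb, and noting that $\||B|^2\|_6\les\|B\|_3\|\nabla B\|_6$, we get
\begin{equation}\label{Gam}
\|\Gamma\|_2\les A,\quad\|\Gamma\|_6+\|\nabla^2(w,B)\|_2\les N,\quad\|V\|_\infty^2+\|\Gamma\|_3^2\les AN.
\end{equation}
Take $Z=V$ in \eqref{H1}, and call the bracket $\Phi$. By \eqref{energy} and \eqref{B3}, $cA^2-C\eps^2\le\Phi\le C(A^2+\eps^2)$. Since $|DG_0|+|\nabla u||G_0|\les|B||\dot B|+\Gamma+\Gamma^2$, the right side of \eqref{H1} is at most $C(AN)^{3/2}+CA^2$. Therefore
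\[
\Phi'+cN^2\les A^6+A^2+\eps^{\frac23}\les\sigma^{-1}A^2+\eps^{\frac23}.
\]
For $t\le1$, multiply by $t^{1/2}$, integrate and use \eqref{energy}. For $t_0\ge1$, multiply by $t-t_0+\frac12$ and integrate over $[t_0-\frac12,t_0]$ to bound $\Phi(t_0)$; then integrate forward from $t_0$ to bound $\int N^2$. The bound on $\int_JAN$ follows by Cauchy-Schwarz.
\end{proof}

\begin{lemma}\label{second}
Under the same assumptions, \eqref{high} holds.
\end{lemma}

\begin{proof}
Constants may now depend on $T$. We have $(D+\divv u)(\rho f)=\rho Df$ and
\[
(D+\divv u)\partial_kS^k=\partial_k\big(DS^k+S^k\divv u-S^l\partial_lu^k\big).
\]
Applying $D+\divv u$ to the equation for $V$, we find that $Z=\dot V$ solves
\begin{equation}\label{Zeq}
m\dot Z=\divv(\mathbb A\nabla Z+G_1)+(0,g_1).
\end{equation}
Here $G_1$ is a sum of products of the types $\nabla u\nabla V$, $B\dot B$, $BB\nabla u$, $p\nabla u$ and $\rho P'\nabla u$, and $g_1$ is a sum of products of the types $\dot B\nabla u$, $B\nabla\dot u$ and $B\nabla u\nabla u$. As $\rho^2P''$ is bounded,
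\begin{gather*}
|G_1|\les\Gamma+\Gamma^2+|B||\dot B|,\qquad|g_1|\les\Gamma|\dot B|+|B|(|\nabla Z|+\Gamma^2),\\
|DG_1|+|\nabla u||G_1|\les(1+\Gamma)(|\nabla Z|+\Gamma^2)+|\dot B|^2+|B||D\dot B|.
\end{gather*}
Put $n=1+N$. By \eqref{Gam}, $\|\Gamma\|_4^2\les A^{1/2}n^{3/2}$, and
\[
\|G_1\|_2\les A+A^{\frac12}n^{\frac32},\qquad\int\big(|g_1||\dot B|+\Gamma|\dot B|^2\big)\les A^{\frac12}n^{\frac32}\|\nabla Z\|_2.
\]
Testing \eqref{Zeq} with $Z$ therefore gives
\[
\frac d{dt}\|\sqrt m\,Z\|_2^2+c\|\nabla Z\|_2^2\les An\big(1+\|\sqrt m\,Z\|_2^2\big)+A^2.
\]
Both $An$ and $t^{1/2}n^2$ are integrable, by Lemma~\ref{first}. Multiplying by $t^{3/2}$ and applying Gronwall's lemma, we obtain
\begin{equation}\label{lev2}
\sup t^{\frac32}n^2+\int_0^Tt^{\frac32}y^2dt\les1,\qquad y:=\|\nabla Z\|_2+t^{-\frac12}n.
\end{equation}
This bounds $\mathcal A(T)$.

We now know that $n\les t^{-3/4}$ and $\|V\|_\infty+\|\Gamma\|_3\les t^{-1/2}$. Hence $\|\nabla^2(w,B)\|_6\les y$ by \eqref{ell} and \eqref{ind}, and $n^{3/2}y^{1/2}\les t^{-1/2}y$. Interpolation gives
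\begin{gather*}
\|\Gamma\|_{12}^2\les1+n^{\frac32}y^{\frac12}+t^{-1}n\les t^{-\frac12}y,\\
\|G_1\|_2+\|\Gamma\|_4^2\les t^{-\frac12}n,\qquad\|G_1\|_6+\|g_1\|_2\les t^{-\frac12}y.
\end{gather*}
Put $n_1=\|\sqrt m\,\dot Z\|_2$. Elliptic regularity in \eqref{Zeq} gives $\|\nabla Z\|_6\les n_1+t^{-1/2}y$. Apply \eqref{H1} to \eqref{Zeq}, and call the bracket $\Psi$. The right side is bounded by a constant times
\[
\|g_1\|_2n_1+y\big(y+\|\Gamma\|_4^2+\|\Gamma\|_6^3+\|B\|_\infty n_1\big)+\big(\|\Gamma\|_3\,y+\|\dot B\|_2\|\dot B\|_3\big)\|\nabla Z\|_6,
\]
and thus by $Ct^{-1/2}y(n_1+t^{-1/2}y)$. Consequently
\[
\Psi'+\tfrac12n_1^2\les t^{-1}y^2,\qquad cy^2-Ct^{-1}n^2\le\Psi\le Cy^2.
\]
Multiplying by $t^{5/2}$ and using \eqref{lev2}, we get $\sup t^{5/2}y^2+\int_0^Tt^{5/2}n_1^2dt\les1$. Since $\|Z\|_\infty^2\les y(n_1+t^{-1/2}y)$, the rest of \eqref{high} follows.
\end{proof}

\subsection{Pointwise bounds on the density and proof of Theorem~\ref{apriori}}

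Still assuming \eqref{boot}, we first show that
\begin{equation}\label{phib}
\|\phi(t)\|_\infty\le\|\phi_0\|_\infty+C\eps^{\frac13}.
\end{equation}
For $t\ge1$ this follows from $\|\phi\|_\infty^2\les\|\rho u\|_2\|\rho u\|_6$. For $t\le1$ we have
\[
\|(1-e^{t\Delta})\phi(t)\|_\infty\les t^{\frac14}\|\nabla\phi\|_6\les t^{\frac14}A\les\eps^{\frac13}.
\]
Moreover, \eqref{phit}, \eqref{energy} and the bounds for $e^{t\Delta}$ from $L^2$ and $L^3$ to $L^\infty$ give
\[
\|e^{t\Delta}(\phi(t)-\phi_0)\|_\infty\les t^{-\frac34}\int_0^t(A+\eps)ds+t^{-\frac12}\int_0^tA^2ds\les\eps.
\]
This proves \eqref{phib}. Next, by \eqref{mass}, \eqref{Dphi} and Lemma~\ref{first},
\begin{equation}\label{ode}
D(\kappa\log\rho+\phi)=\cR-p,\qquad\int_{t_0}^t\|\cR\|_\infty ds\le C\eps^{\frac23}(1+t-t_0).
\end{equation}
Let $\rho^*=\frac32\max\{\sup\rho_0,\tilde\rho\}$. Suppose that $\rho(t)>\rho^*$ on some particle path, and let $t_0$ be the last earlier time at which $\rho=\rho^*$ on that path. On $[t_0,t]$ we have $p\ge P(\frac32\tilde\rho)-\tilde P>0$, which exceeds $C\eps^{2/3}$ for small $\eps$. Hence
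\[
\kappa\log(\rho(t)/\rho^*)\le2\|\phi_0\|_\infty+C\eps^{\frac13}\le2\|\phi_0\|_\infty+\kappa\log\tfrac76.
\]
This is the upper bound with the factor $\frac74$. The same argument at the level $\frac23\min\{\inf\rho_0,\tilde\rho\}$ gives the lower bound with the factor $\frac47$.

Both inequalities in \eqref{boot} are strict at $t=0$, and we have improved both. By continuity they hold on $[0,T]$. This proves Theorem~\ref{apriori}.\qed

\section{Proof of Theorem~\ref{exist}}\label{sec3}

We begin with a lemma which says that no mass arrives from infinity.

\begin{lemma}\label{massl}
Let $0\le g\in L^\infty(0,T;L^1+L^\infty)$ and $\sqrt g\,u\in L^1(0,T;L^2)$. If $g_t+\divv(gu)\le0$ with initial value $g_0\in L^1$, then $\int g(t)\le\int g_0$ for a.e.\ $t$. Equality holds if $g_t+\divv(gu)=0$.
\end{lemma}

\begin{proof}
The function $y_R=\int ge^{-|x|/R}dx$ satisfies $y_R'\le R^{-1}y_R^{1/2}\|\sqrt g\,u\|_2$. In the second case the same bound holds for $|y_R'|$. Integrate and let $R\to\infty$.
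\end{proof}

\begin{lemma}\label{global}
Data as in Theorem~\ref{apriori}, with $\inf\rho_0>0$ and $(\rho_0-\tilde\rho,V_0)\in\bigcap_nH^n$, have a global smooth solution.
\end{lemma}

\begin{proof}
By the local theory \cite{Ka}, a smooth solution exists for a time depending only on $\inf\rho_0$ and the $H^3$ norm of the data. Suppose that the maximal time $T^*$ is finite. On $[T^*/2,T^*)$, the estimates of Section~\ref{sec2} bound $\rho$ above and below, and bound $\nabla^2(w,B)$ in $L^2\cap L^6$. Differentiating $\kappa D\log\rho=-F-p$ gives
\[
\frac d{dt}\|\nabla\log\rho\|_q\les(1+\|\nabla v\|_\infty)\|\nabla\log\rho\|_q+1,\qquad q=2,6.
\]
The logarithmic estimate for singular integrals gives $\|\nabla v\|_\infty\les\log(e+\|\nabla\rho\|_6)$. Hence $\nabla\rho$ and $\nabla^2V$ are bounded in $L^2\cap L^6$, and $V$ is bounded in $W^{1,\infty}$.

Let $\Sigma=\|(\rho-\tilde\rho,V)\|_{H^3}$. The Kato-Ponce inequality now yields
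\[
\|[\nabla^3,u]\cdot\nabla\rho\|_2+\|[\nabla^2,\rho^{-1}]Lu\|_2\les\Sigma+\|\nabla^3u\|_3\les\Sigma+\Sigma^{\frac12}\|\nabla^4u\|_2^{\frac12}.
\]
Apply $\nabla^3$ to \eqref{mass} and test with $\nabla^3\rho$. Apply $\nabla^2$ to the equations for $u_t$ and $B_t$, and test with $-L\nabla^2u$ and $-\Delta\nabla^2B$. This produces the dissipation $c\|\nabla^4V\|_2^2$. By the usual product estimates, the terms other than the commutators are at most $C\Sigma(\Sigma+\|\nabla^4V\|_2)$. Young's inequality and Gronwall's lemma bound $\Sigma$ up to $T^*$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{exist}]
\emph{Step 1. Approximation of the data.} We must preserve the bound on the potential. Let $V_0^h=e^{h\Delta}V_0$ and $\psi^h=\Delta^{-1}\divv(\rho_0u_0^h)$. Then
\begin{gather*}
\|(1-e^{h\Delta})\psi^h\|_\infty\les h^{\frac14}\|u_0^h\|_6\les\eps,\\
\|e^{h\Delta}(\psi^h-\phi_0)\|_\infty\les h^{-\frac14}\|u_0^h-u_0\|_2\les\eps.
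\end{gather*}
Put $\rho_0^h=\tilde\rho+(1-h')e^{h'\Delta}(\rho_0-\tilde\rho)$, which is bounded away from zero and takes values between $\min\{\inf\rho_0,\tilde\rho\}$ and $\max\{\sup\rho_0,\tilde\rho\}$. Choose $h'\in(0,h)$ so small that $(\rho_0^h-\rho_0)u_0^h$ has norm at most $\eps$ in $L^2\cap L^6$. The potential of $\rho_0^hu_0^h$ is then bounded by $\|\phi_0\|_\infty+C\eps$.

Apply Theorem~\ref{apriori} and Lemma~\ref{global} with $M+\tilde\rho+1$ in place of $M$. For small $\eps$ we obtain global smooth solutions $(\rho^h,V^h)$ which satisfy all the asserted bounds, uniformly in $h$.

\emph{Step 2. Compactness.} Fix $0<\tau<T$. By \eqref{vac} and \eqref{high}, $V^h$ and $F^h$ are bounded in $L^2(\tau,T;H^1)$, and $V^h_t$ is bounded in $L^2(\tau,T;L^2)$. By \eqref{ren}, $F^h_t$ is then bounded in $L^2(\tau,T;H^{-1})$. Also $\int_0^\tau(\|V^h\|_{H^1}^2+\|F^h\|_2^2)dt\les\tau^{1/2}$. By the Aubin-Lions lemma, $V^h$ and $F^h$ converge strongly in $L^2_{loc}(\R^3\times[0,\infty))$ along a subsequence.

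For the density we use the argument of Lions \cite{Li}, denoting weak-$*$ limits by $\langle\cdot\rangle$. The limit $\rho=\langle\rho\rangle$ is a bounded solution of \eqref{mass} with $u\in L^2_tH^1$, so it is renormalised \cite{DL}. The strong convergence of $F^h$ shows that $g=\langle\rho\log\rho\rangle-\rho\log\rho\ge0$ satisfies
\[
g_t+\divv(gu)=-\kappa^{-1}\big(\langle\rho P(\rho)\rangle-\rho\langle P(\rho)\rangle\big)\le0,\qquad g|_{t=0}=0.
\]
The sign comes from the monotonicity of $P$. By Lemma~\ref{massl}, $g=0$, so $\rho^h\to\rho$ in $L^q_{loc}$ for all $q<\infty$. We can now pass to the limit in the equations. The energy inequality, the bound on $\mathcal A(T)$ and \eqref{acc} follow by weak lower semicontinuity.
\end{proof}

\section{Uniqueness and proof of Theorem~\ref{unique}}\label{sec4}

Bars denote quantities of the Hoff solution. In particular $\dot{\bar u}$ and $\dot{\bar w}$ are material derivatives along $\bar u$, while $D=\partial_t+u\cdot\nabla$. Fix $K\ge\sup\bar\rho$ as in subsection~\ref{layer}, with $\rho\le K$ in case (i). Constants may depend on $T$ and on both solutions, but not on the parameters $R$ and $t_1$ introduced below.

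Put $\bar N=1+t^{-1/2}\|\nabla\bar V\|_2+\|\sqrt{\bar\rho}\,\dot{\bar u}\|_2+\|\nabla^2\bar B\|_2$ and
\[
k(t)=1+\|\nabla V\|_2+t^{\frac14}\bar N+t^{\frac34}\|\nabla\dot{\bar u}\|_2+t\|\dot{\bar u}\|_\infty,
\]
omitting the last term in case (i). By hypothesis $k\in L^2(0,T)$ and $\bar N\les t^{-3/4}$. Since $\||\bar B||\nabla\bar B|\|_2\les\|\nabla\bar B\|_2^3+\|\nabla^2\bar B\|_2\les\bar N$, Lemma~\ref{flux} gives $\|\nabla\bar V\|_6+\|\nabla^2\bar w\|_2\les\bar N$. It follows that
\begin{gather}
\|\bar V\|_\infty^2+\|\nabla\bar V\|_3^2+\|\nabla\bar V\|_2^2+\|\nabla\bar V\|_2\|\nabla\bar V\|_6\les\min\{k^2,t^{-1}\},\label{k1}\\
\|\nabla\dot{\bar u}\|_2+\|\nabla^2\bar w\|_6\les t^{-\frac34}k,\qquad\|\nabla\bar w\|_\infty\les t^{-\frac12}k.\label{k2}
\end{gather}
In case (ii), \eqref{vdot} also gives $\|\dot{\bar w}\|_\infty\les k/t$.

\subsection{Particle paths and the splitting of the pressure}

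Let $\vartheta$ be smooth and nondecreasing on $(0,\infty)$, equal to $\log$ on $(0,4K]$, and constant near infinity.

\begin{proposition}\label{paths}
For every finite-energy weak solution there is a $\sigma$-finite measure $\eta$ on absolutely continuous curves $(X,\varsigma):[0,T]\to\R^3\times\R$ such that
\[
X'=u(X,t),\qquad\varsigma'=-(\rho\vartheta'(\rho)\divv u)(X,t)
\]
along $\eta$-a.e.\ curve. For $t=0$ and for a.e.\ $t$, we have $X(t)_\#\eta=\rho(t)dx$, and $\varsigma(t)=\vartheta(\rho(X(t),t))$ holds $\eta$-a.e.
\end{proposition}

\begin{proof}
We use the superposition principle \cite[Lemma 8.1.2 and Theorem 8.2.1]{AGS}. It states that if nonnegative measures $\fm_t$ on $\R^n$ have constant finite mass and solve $\partial_t\fm+\divv(\mathbf b\fm)=0$, with $\mathbf b\in L^2(d\fm_tdt)$, then they are the time marginals of a measure on integral curves of $\mathbf b$.

Let $\fm_t$ be the image of $\rho\,dx$ under $x\mapsto(x,\vartheta(\rho))\in\R^4$, and let $\mathbf b=(u,-\rho\vartheta'(\rho)\divv u)$. Then $\mathbf b\in L^2(d\fm_tdt)$. The continuity equation for $\fm$ follows from \eqref{ren} with $\beta=\rho\psi(\vartheta(\rho))$, $\psi\in C_c^\infty(\R)$. It remains to write $\fm$ as a countable sum of solutions with finite mass.

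Let $j_\epsilon$ be an even, compactly supported mollifier on $\R^4$. Put $\fm^\epsilon=\fm*j_\epsilon+\epsilon$ and $\mathbf b^\epsilon=((\mathbf b\fm)*j_\epsilon)/\fm^\epsilon$. Unit balls have uniformly bounded $\fm_t$-measure, so $\mathbf b^\epsilon\in L^2_tW^{1,\infty}$. Transport a compactly supported smooth partition of unity $(\chi_i)$ by $\mathbf b^\epsilon$, obtaining $(\chi_i^\epsilon)$. Each $\chi_i^\epsilon\fm^\epsilon$ solves the continuity equation with the field $\mathbf b^\epsilon$.

Along a subsequence, $\chi_i^\epsilon*j_\epsilon\to\hat\chi_i$ weakly-$*$ in $L^\infty(d\fm_tdt)$, with $\hat\chi_i\ge0$ and $\sum\hat\chi_i\le1$. For any test function $\psi$, we have $(\psi\chi_i^\epsilon)*j_\epsilon-\psi(\chi_i^\epsilon*j_\epsilon)\to0$ uniformly. Hence $\hat\chi_i\fm$ solves the continuity equation with the field $\mathbf b$ and the datum $\chi_i\fm_0$. Apply Lemma~\ref{massl} to the $x$-marginals. It shows that $\hat\chi_i\fm$ has constant finite mass, and that $(1-\sum\hat\chi_i)\fm=0$.
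\end{proof}

Apply the proposition to both solutions. Disintegrate the two measures with respect to the starting point, and take the product of the conditional measures. This gives one measure space $(\Omega,\eta)$ carrying curves $(X,\varsigma)$ and $(\bar X,\bar\varsigma)$ with equal initial values. Put $r=\rho(X,t)$ and $\bar r=\bar\rho(\bar X,t)=e^{\bar\varsigma}$, and define
\begin{gather*}
\Lambda(t)=\min\Big\{1,\int_0^t|\varsigma'-\bar\varsigma'|ds\Big\},\qquad\Omega_t=\{\Lambda(t)<1\},\qquad d=\one_{\Omega_t}|X-\bar X|,\\
\xi(t)=\|d\|_2+\|d\|_3,\qquad\alpha(t)=\|\Lambda\|_2,\qquad\ell(t)=\|\Lambda'\|_2.
\end{gather*}
Norms of functions on $\Omega$ are taken with respect to $\eta$.

The sets $\Omega_t$ decrease with $t$. On $\Omega_t$ we have $\varsigma<\log K+1$, so $r<3K$ and $|\log r-\log\bar r|\le\Lambda$. Therefore
\begin{gather}
\Lambda'=\one_{\Omega_t}|\divv u(X)-\divv\bar u(\bar X)|,\qquad\ell\les\|\nabla u\|_2+\|\nabla\bar u\|_2\les k,\label{Lam}\\
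\|\rho_\sharp\|_1\le\eta(\Omega\setminus\Omega_t)\le\alpha^2,\qquad\|d\|_6\les\int_0^t(\|u\|_6+\|\bar u\|_6)ds\les1.\label{bad}
\end{gather}
Here and below we use that $\|\one_{\{r\le4K\}}g(X)\|_q+\|g(\bar X)\|_q\les\|g\|_q$.

For a function $f$ on $\Omega$, let $\cT f$ and $\bar\cT f$ be the densities of $X(t)_\#(f\eta)$ and $\bar X(t)_\#(f\eta)$. By duality, $\bar\cT$ is bounded on every $L^q$, and so is $\cT$ on functions supported in $\{r\le4K\}$. If $f$ is supported in $\Omega_t$, then \eqref{haj} gives $|\int(\cT f-\bar\cT f)g\,dx|\les\|fd\|_q\|\nabla g\|_{q'}$. Thus
\begin{equation}\label{loeper}
\|\nabla\Delta^{-1}(\cT-\bar\cT)f\|_q\le C_q\|fd\|_q,\qquad1<q<\infty.
\end{equation}
Using \eqref{haj} on $\Omega_t$, and H\"older's inequality with $\|g\|_3\les\|\nabla g\|_{3/2}$ on its complement, we also obtain
\begin{equation}\label{transfer}
\Big|\int(\rho_\flat-\bar\rho)g\,dx\Big|\les\big(\xi+\alpha^{\frac43}\big)\|\nabla g\|_{3/2},\qquad g\in L^1\cap W^{1,\frac32}.
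\end{equation}

We measure the distance between the solutions by
\[
\Xi(t)=\int\big(\rho|u-\bar u|^2+|B-\bar B|^2+H_2(\rho)\big)dx+\fd(t)+t^{-\frac32}\xi^2+t^{-1}\alpha^2.
\]

\begin{lemma}\label{rate}
For a.e.\ $t$ we have $\alpha\les t^{3/4}$, $\xi\les t$ and $\Xi\les t^{1/2}$.
\end{lemma}

\begin{proof}
Away from $t=0$ the energy bounds suffice. So let $h/2<t\le h$ with $h\le1$ dyadic, and apply \eqref{init1} to both solutions. By \eqref{Lam}, $\alpha\le\int_0^t\ell\les t^{3/4}$. At times $s\le t$,
\[
\|\one_{\Omega_s}u(X)\|_3\les\|u_0^h\|_3+\|\sqrt\rho(u-u_0^h)\|_2^{\frac12}\|\nabla(u-u_0^h)\|_2^{\frac12}.
\]
The integral of the right side over $(0,t)$ is $O(t)$. The same is true for $\bar u(\bar X)$, and for the $L^2$ norms. Hence $\xi\les t$.

Finally let $g=|\bar u-u_0^h|^2$. Then $\int\bar\rho g\les t^{1/2}$, $\|\nabla g\|_{3/2}\les t^{-1/2}$ and $\|g\|_\infty\les t^{-1}$. By \eqref{transfer} and \eqref{bad}, $\int\rho g\les t^{1/2}$. Together with \eqref{init1}, this bounds $\Xi$.
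\end{proof}

The function $\pi(s)=P_1(s)/s$ is bounded. It is a Lipschitz function of $\log s$, because $s\pi'=P_1'-\pi$. Define
\[
f=(1-\Lambda)\pi(\bar r),\quad S=(\cT-\bar\cT)f,\quad z=\kappa^{-1}\nabla\Delta^{-1}S,\quad\zeta=\bar v+z,
\]
and $e_P=p_1-\bar p-S$. The functions $S$ and $e_P$ are the displacement and compression parts of the pressure difference.

\begin{lemma}\label{split}
For a.e.\ $t$ and all $q\ge2$,
\begin{gather}
\|e_P\|_2\les\alpha,\qquad\|z\|_2+\|z\|_3\les\xi,\label{z1}\\
\|z\|_\infty+\|\bar v\|_\infty\les1,\qquad\|\nabla z\|_q+\|\nabla\bar v\|_q\les q.\label{z2}
\end{gather}
Also $\|z_t\|_2+\|\zeta_t\|_6\les k$. There are decompositions $Dz=z_1+z_2$ and $\zeta_t=\zeta_1+\zeta_2+\zeta_3$ with
\begin{gather}
\|z_1\|_{6/5}\les k\xi,\qquad\|z_2\|_2\les\|u-\bar u\|_2,\label{Dz}\\
\|\zeta_1\|_q\les qk\ \ (q\ge6),\qquad\|\zeta_2\|_2\les\|\rho_\flat(u-\bar u)\|_2,\qquad\|\zeta_3\|_6\les\ell.\label{zetat}
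\end{gather}
\end{lemma}

\begin{proof}
We have $e_P=\cT(\pi(r)-f)-\bar\cT(\Lambda\pi(\bar r))$ and $|\pi(r)-f|\les\Lambda\one_{\{r\le4K\}}$. So $\|e_P\|_2\les\alpha$, and $S$ is bounded in $L^2\cap L^\infty$. This gives \eqref{z2}, and \eqref{loeper} gives the rest of \eqref{z1}.

Along the curves, $f'=f_1+f_2$ with $|f_1|\les\one_{\Omega_t}|\divv\bar u(\bar X)|$ and $|f_2|\les\Lambda'$. In particular $\|f'\|_2\les k$. Differentiating $\int f\psi(X)d\eta$ for a test function $\psi$ shows that $(\cT f)_t+\divv(u\cT f)=\cT f'$. The analogous equation holds for $\bar\cT f$. Thus
\begin{equation}\label{zt}
\kappa z_t=-Q\big(u\cT f-\bar u\bar\cT f\big)+\nabla\Delta^{-1}(\cT-\bar\cT)f'.
\end{equation}
The last term is $O(k)$ in $L^6$, and by \eqref{loeper} it is $O(k\xi)$ in $L^{6/5}$. Hence $\|z_t\|_2+\|z_t\|_6\les k$. By \eqref{vt}, $\|\bar v_t\|_6\les k$ as well.

Since $z$ is a gradient,
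\[
u\cdot\nabla z-Q(u\divv z)=Q(z\cdot\nabla u-z\divv u)-(I-Q)(z^j\nabla u^j).
\]
Indeed, both sides have divergence $\partial_ju^k\partial_kz^j-\divv u\divv z$. They have the same curl because $u\cdot\nabla z+z^j\nabla u^j=\nabla(u\cdot z)$. The right side is at most $C\|z\|_3\|\nabla u\|_2$ in $L^{6/5}$. Now write $u\cT f-\bar u\bar\cT f=uS+(u-\bar u)\bar\cT f$ in \eqref{zt}. We obtain \eqref{Dz} with $\kappa z_2=-Q((u-\bar u)\bar\cT f)$.

For \eqref{zetat}, write instead $u\cT f-\bar u\bar\cT f=\bar uS+(u-\bar u)\cT f$, and add \eqref{vt}. We may take
\begin{gather*}
\kappa\zeta_1=-Q((\bar p+S)\bar u)+\nabla\Delta^{-1}g,\qquad\kappa\zeta_2=-Q((u-\bar u)\cT f),\\
\kappa\zeta_3=\nabla\Delta^{-1}(\cT-\bar\cT)f_2,\qquad g=(\bar p-\bar\rho P'(\bar\rho))\divv\bar u+(\cT-\bar\cT)f_1.
\end{gather*}
Here $\|g\|_j\les\|\nabla\bar u\|_j$ for $j=2,6$, so $\nabla\Delta^{-1}g$ is $O(k)$ in $L^6\cap L^\infty$ by \eqref{k1}. Since $\|\bar u\|_\infty\les k$ and $|\cT f|\les\rho_\flat$, the bounds follow.
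\end{proof}

\subsection{Truncation of the test velocity}

The natural test velocity $\bar u+z=\bar w+\zeta$ need not be Lipschitz, whereas $\rho_\sharp|u|^2$ is only known to be integrable. We therefore truncate $\zeta$. Note that $\zeta$ is continuous on $\R^3\times[0,T]$, since it is uniformly H\"older in $x$ and $\zeta_t\in L^2_tL^6$.

\begin{lemma}\label{trunc}
Let $0<t_1<T$ and let $R$ be large. There are a set $O\subset\R^3\times[t_1,T]$, with time slices $O_t$, and a continuous field $\zeta^R$, equal to $\zeta$ outside $O$, such that
\begin{equation}\label{lip}
|\zeta^R|\les1,\qquad|\nabla\zeta^R|\les R,\qquad|\zeta^R_t|\les Rk^2,\qquad|O_{t_1}|\les e^{-cR}.
\end{equation}
The function $\theta(t)=\|\one_{O_t}(R+|\nabla\zeta|)\|_2$ satisfies, for every $t\in[t_1,T]$,
\begin{equation}\label{theta}
\int_{t_1}^tk^2\theta^2ds\les e^{-cR}+\int_{t_1}^t\big(\|\rho_\flat(u-\bar u)\|_2^2+R^{-4}\ell^2\big)ds.
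\end{equation}
The error $\delta=\zeta^R-\zeta$ satisfies $\delta_t\in L^1_tL^2$ and
\begin{equation}\label{delta}
R\|\delta\|_2+\|\nabla\delta\|_2\les\theta,\qquad\|\delta(t)\|_2^2\les e^{-cR}+\int_{t_1}^tk^2\theta^2ds.
\end{equation}
\end{lemma}

\begin{proof}
Use the time variable $\tau=\int_{t_1}^tk^2ds$, so that $\zeta_\tau=k^{-2}\zeta_t$. Extend $\zeta$ to be independent of $\tau$ for $\tau\le0$. For $y=(x,\tau)$ let $\mathcal C_\varrho(y)$ be the backward cylinder $\{|x'-x|<\varrho\}\times(\tau-\varrho,\tau)$. Let $\cM^-g(y)$ be the supremum, over $\varrho\le1$, of the averages of $|g|$ on these cylinders. Put $O=\{\cM^-|\nabla_{x,\tau}\zeta|>R\}$.

Let $y\notin O$ and $\varrho\le1$. Poincar\'e's inequality on the cylinders $\mathcal C_{2^{-j}\varrho}(y)$ shows that the average of $|\zeta-\zeta(y)|$ on $\mathcal C_\varrho(y)$ is at most $CR\varrho$. If $y,y'\notin O$ and $\varrho=4|y-y'|\le1$, then $\mathcal C_\varrho(y)$ and $\mathcal C_\varrho(y')$ share a fixed fraction of their volume. Hence $|\zeta(y)-\zeta(y')|\les R|y-y'|$. For more distant points this holds because $\zeta$ is bounded. Let $\zeta^R$ be a $CR$-Lipschitz extension of $\zeta$ from the complement of $O$, with $|\zeta^R|\les1$. This gives the first three bounds in \eqref{lip}. The fourth follows from \eqref{tail}, since $O_{t_1}\subset\{\cM|\nabla\zeta(t_1)|>R\}$.

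The part of $O$ between $0$ and $\tau(t)$ depends only on the values of $\zeta$ between $-1$ and $\tau(t)$. On this slab, apply the maximal inequality in $L^q$, $q\ge6$, to $|\nabla\zeta|+k^{-2}|\zeta_1|$, in $L^2$ to $k^{-2}\zeta_2$, and in $L^6$ to $k^{-2}\zeta_3$. By \eqref{tail} and \eqref{zetat},
\[
\int_{t_1}^tk^2|O_s|ds\les e^{-cR}+R^{-2}\int_{t_1}^tk^{-2}\|\zeta_2\|_2^2ds+R^{-6}\int_{t_1}^tk^{-10}\ell^6ds.
\]
We have $k\ge1$, $\ell\les k$ and $\theta^2\les R^2|O_t|+e^{-cR}$. This proves \eqref{theta}, with a smaller $c$.

The field $\delta$ is bounded, and it vanishes a.e.\ outside $O$ together with its first derivatives. This gives the first part of \eqref{delta}, and
\begin{equation}\label{deltat}
|\delta_t|\les\one_O(Rk^2+|\zeta_t|).
\end{equation}
Hence $\delta_t\in L^1_tL^2$, and $\frac d{dt}\|\delta\|_2^2\les k^2\theta\|\delta\|_2+\theta\|\zeta_t\|_6\|\delta\|_3\les k^2\theta^2$. Integrating from $t_1$ completes the proof.
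\end{proof}

\subsection{The stability estimate}

\begin{proposition}\label{stab}
There are $c,C>0$ such that, for a.e.\ $t_1$, all large $R$ and a.e.\ $t>t_1$,
\begin{multline}\label{stabe}
\Xi(t)+\int_{t_1}^t\|\nabla(u-\bar u-z)\|_2^2ds\\
\le C\big(\Xi(t_1)+e^{-cR}\big)\exp\Big(C\int_{t_1}^t\big(Rk^2+s^{-\frac12}k\big)ds\Big).
\end{multline}
\end{proposition}

\begin{proof}
Take $U=\bar w+\zeta^R=\bar u+z+\delta$ and $\hat B=\bar B$. By \eqref{k1}, \eqref{k2} and Lemmas~\ref{split} and \ref{trunc}, this pair is admissible in Lemma~\ref{rel} on $[t_1,T]$. In case (ii), $U_t=\dot{\bar w}-\bar u\cdot\nabla\bar w+\zeta^R_t$ belongs to $L^1_tL^\infty$, as required. Put
\[
Y=\cE^{\frac12}+t^{-\frac34}\xi+t^{-\frac12}\alpha,\qquad\cD=\|\nabla(W,b)\|_2,\qquad\gamma_R=Rk^2+t^{-\frac12}k.
\]
We have $u-\bar u=W+z+\delta$, where $z+\delta$ is bounded pointwise and is $O(\xi+\theta)$ in $L^2\cap L^3$.

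\emph{Step 1. The relative energy.} Insert the equations for $\bar u$ and $\bar B$, and the identity $Lz=\nabla S$, into \eqref{relid}. This gives $\cE'+c\cD^2\le\sum_{i=1}^5\mathcal I_i$, where
\begin{align*}
\mathcal I_1&=\int(\bar\rho-\rho_\flat)\dot{\bar u}\cdot W,\\
\mathcal I_2&=-\int\rho_\flat\big((u-\bar u)\cdot\nabla\bar u+Dz\big)\cdot W,\\
\mathcal I_3&=\int\Big[e_P\divv W+(\curl\bar B\times b)\cdot W+\big(\bar u\times b+(z+\delta)\times B\big)\cdot\curl b\Big],\\
\mathcal I_4&=-a\big((\delta,0),(W,b)\big)-\int\rho_\flat D\delta\cdot W,\\
\mathcal I_5&=-\int\big[\rho_\sharp DU\cdot W+P_2(\rho)\divv U\big].
\end{align*}
By Lemma~\ref{rate}, $\alpha^{4/3}\les t^{1/4}\alpha\le t^{3/4}Y$. So \eqref{transfer} and \eqref{k2} give
\[
|\mathcal I_1|\les t^{\frac34}Y\|\nabla\dot{\bar u}\|_2\cD\les kY\cD.
\]
By \eqref{vac}, $\|u-\bar u\|_2\les Y+\cD+\theta$. Using \eqref{k1}, \eqref{z1} and \eqref{Dz}, we get
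\begin{align*}
|\mathcal I_2|&\les\big(\|\nabla\bar u\|_3Y+\|\nabla\bar u\|_2\|z+\delta\|_3+k\xi\big)\cD+Y\|u-\bar u\|_2\\
&\les k(Y+\theta)\cD+Y(Y+\theta),\\
|\mathcal I_3|&\les\big(\alpha+(\|\nabla\bar B\|_3+\|\bar u\|_\infty)\|b\|_2+\|B\|_6\|z+\delta\|_3\big)\cD\les k(Y+\theta)\cD.
\end{align*}
By \eqref{delta}, \eqref{deltat} and $\|\rho_\flat W\|_3\les Y+\cD$,
\[
|\mathcal I_4|\les\theta\cD+k^2\theta\|\rho_\flat W\|_2+(\|\zeta_t\|_6+\|u\|_6)\,\theta\,\|\rho_\flat W\|_3\les k\theta\cD+k^2\theta Y.
\]
In case (i), $\mathcal I_5=0$. In case (ii), write
\[
DU=\dot{\bar w}+\zeta^R_t+\bar u\cdot\nabla\zeta^R+(u-\bar u)\cdot\nabla U.
\]
Since $|\nabla U|\les\gamma_R$ and $|u-\bar u|\le|W|+C$, we have $|DU|\les\gamma_R(|W|+t^{-1/2})$. By \eqref{P2} and \eqref{bad},
\[
|\mathcal I_5|\les\gamma_R\big(\cE+t^{-\frac12}\alpha\cE^{\frac12}+\alpha^2\big)\les\gamma_RY^2.
\]
Altogether,
\begin{equation}\label{Eprime}
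\cE'+c\cD^2\les\gamma_RY^2+k^2\theta^2.
\end{equation}

\emph{Step 2. Compression.} We have $\kappa\divv u=\kappa\divv(W+\delta)+\bar F+p_1-e_P$. Hence, on $\Omega_t$,
\begin{multline*}
\kappa\big(\divv u(X)-\divv\bar u(\bar X)\big)\\
=\big(\kappa\divv(W+\delta)-e_P\big)(X)+\bar F(X)-\bar F(\bar X)+P(r)-P(\bar r),
\end{multline*}
and $|P(r)-P(\bar r)|\les\Lambda$. By \eqref{Lam}, \eqref{haj} and \eqref{k2},
\begin{equation}\label{ellb}
\ell\les\cD+\theta+\alpha+\xi\|\nabla\bar F\|_6\les\cD+\theta+kY.
\end{equation}
Insert \eqref{ellb} and the bound $\|\rho_\flat(u-\bar u)\|_2\les Y+\theta/R$ into \eqref{theta}. For large $R$ the terms in $\theta$ on the right are absorbed, and
\[
\int_{t_1}^tk^2\theta^2ds\les e^{-cR}+\int_{t_1}^t\big(k^2Y^2+R^{-4}\cD^2\big)ds.
\]
Use this in the integral of \eqref{Eprime}, and absorb $R^{-4}\cD^2$. Then apply \eqref{delta}, and $\alpha(t)\le\alpha(t_1)+\int_{t_1}^t\ell$ with \eqref{ellb}. We obtain
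\begin{equation}\label{Th}
\cE(t)+\|\delta(t)\|_2^2+t^{-1}\alpha(t)^2+\int_{t_1}^t(\cD^2+k^2\theta^2)ds\les\Theta(t),
\end{equation}
where, with $c>0$ small enough,
\[
\Theta(t)=Y(t_1)^2+e^{-cR}+\int_{t_1}^t\gamma_RY^2ds.
\]

\emph{Step 3. Displacement.} Let $g=\cM|\nabla\bar v|$ and $g_R=g\one_{\{g>R\}}$. By \eqref{haj}, on $\Omega_t$,
\[
|X'-\bar X'|\les|(W+\delta)(X)|+|z(X)|+\big(\|\nabla\bar w\|_\infty+R+g_R(X)+g_R(\bar X)\big)d.
\]
We take norms in $L^2\cap L^3(\Omega_t)$. The terms with $g_R$ are $O(e^{-cR})$, by \eqref{tail} and $\|d\|_6\les1$. The first term is $O(\Theta^{1/2})$ in $L^2$ and $O(\cD+\theta)$ in $L^6$. Since the sets $\Omega_t$ decrease,
\[
\xi(t)\le\xi(t_1)+C\int_{t_1}^t\Big[\Theta^{\frac12}+\Theta^{\frac14}(\cD+\theta)^{\frac12}+s^{\frac14}kY+Rs^{\frac34}Y\Big]ds.
\]
H\"older's inequality and \eqref{Th} give $t^{-3/4}\xi(t)\les\Theta(t)^{1/2}+R\int_{t_1}^tYds$.

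\emph{Step 4. Conclusion.} Put $\mathcal Z=\Theta+(R\int_{t_1}^tYds)^2$. Steps 2 and 3 show that $Y^2\les\mathcal Z$. As $R\le\gamma_R$, it follows that $\mathcal Z'\les\gamma_R\mathcal Z$. Next, by \eqref{bad},
\[
\int\rho|z+\delta|^2dx\les\xi^2+\|\delta\|_2^2+\alpha^2.
\]
Hence $\mathcal Z(t_1)\les\Xi(t_1)+e^{-cR}$, and the left side of \eqref{stabe} is at most $C\mathcal Z(t)$. Gronwall's lemma completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{unique}]
We may assume that $c\le\frac12$ in \eqref{stabe}. Choose $h\in(0,T]$ so that $C\int_Jk^2\le c/2$ for every interval $J\subset[0,T]$ of length at most $h$. For large integers $R$, take $t_1\in(e^{-R},2e^{-R})$ outside the exceptional null sets. Then $\Xi(t_1)\les e^{-R/2}$ by Lemma~\ref{rate}, and $\int_{t_1}^Ts^{-1/2}k\,ds\les\sqrt R$ by Cauchy-Schwarz. For $t\le h$, the right side of \eqref{stabe} is therefore at most $C\exp(-cR/2+C\sqrt R)$, which tends to zero.

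Thus $\Xi=0$ and $\nabla(u-\bar u-z)=0$ a.e.\ on $(0,h)$. From $\alpha=\xi=0$ we get $X=\bar X$, so $\rho=\bar\rho$ and $z=0$. Hence $u=\bar u$, also on the vacuum set, and $B=\bar B$.

Now apply \eqref{stabe} with a fixed $t_1\in(h/2,h)$ at which $\Xi(t_1)=0$, and let $R\to\infty$. The same conclusions follow on $(t_1,t_1+h)\cap(0,T)$. Finitely many repetitions cover $[0,T]$.

For the last assertion, note that $a\rho^\gamma$ with $\gamma\ge1$ satisfies \eqref{growth} and the hypotheses of Theorem~\ref{exist}.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}\label{sec5}

Let $(\rho,u,B)$ be a Hoff solution, and apply Proposition~\ref{paths} with $K\ge\sup\rho$. By \eqref{phit}, $\phi_t\in L^1_t(L^2+L^3)$, and both $u$ and $\nabla\phi$ lie in $L^2_tL^6$. The chain rule therefore holds for $\phi$ along $\eta$-a.e.\ curve. To see this, mollify $\phi$ in $x$ and pass to the limit, using $X(t)_\#\eta\le Kdx$. With \eqref{Dphi} we obtain, for a.e.\ $t$ and $\eta$-a.e.\ curve,
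\[
(\kappa\log\rho_0+\phi_0)(X(0))=(\kappa\log\rho+\phi)(X(t),t)+\int_0^t(p-\cR)(X(s),s)ds.
\]
We have $\phi(t)\in L^\infty$, because $\rho u(t)\in L^2\cap L^6$. We also have $\cR\in L^1_tL^\infty$, by \eqref{Dphi} and \eqref{k1}. So the right side is bounded above, which means that $\rho_0e^{\phi_0/\kappa}\in L^\infty$. If $\rho$ is bounded away from zero, then so is $\rho_0$, and the identity bounds $|\phi_0|$.

For the example, take a real Schwartz function $\psi_0$ with $\psi_0(0)=1$ whose Fourier transform is supported in an annulus. Put
\[
\psi(x)=\sum_{n\ge1}n^{-1}\psi_0(2^nx).
\]
Then $\|\psi\|_{H^{3/2}}^2\les\sum n^{-2}<\infty$, while $\psi(x)=\log j+O(1)$ for $2^{-j-1}\le|x|\le2^{-j}$. Let $\rho_0=\tilde\rho$, $u_0=\eps\nabla\psi$ and $B_0=0$. Then $\phi_0=\eps\tilde\rho\psi$ is not bounded above for any $\eps>0$, so these data have no Hoff solution.\qed

\end{document}
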